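\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\pilink}{\pi_{\rm link}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{\bf\Large A short proof of the upper bound in F\"uredi's $t$-partite link problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Hou, Liu, Zeng and Zhang showed that the generalized daisy $\cD_{r,t+1}$ has Tur\'an density at most $1-t^{-1}-t^{-2}/12$ for all $r\ge3$ and $t\ge2$, and deduced the same bound for $3$-graphs with $t$-partite links. We give a one-page proof, with $2/3$ in place of $1/12$. It consists of one greedy partition and one double count, and it quotes only Tur\'an's theorem and the Cauchy--Schwarz inequality.

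A separate argument raises the constant to $2-o(1)$ as $t\to\infty$. This is best possible when $t-1$ is a prime power.
\end{abstract}

\section{Introduction}\label{SEC:Intro}

An \emph{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V$, and $|\cH|$ is the size of this family. When $r=3$, the \emph{link} $L(x)$ of a vertex $x$ is the graph on $V$ whose edges are the pairs $yz$ with $xyz\in\cH$.

Let $\pilink(t)$ be the limit, as $n\to\infty$, of the largest value of $|\cH|/\binom n3$ over $n$-vertex $3$-graphs all of whose links are $t$-partite. Erd\H{o}s and S\'os conjectured that $\pilink(2)=1/4$ (see~\cite{FF84}), and Yang~\cite{Yan26} recently announced a counterexample. The problem for general $t$ is due to F\"uredi (see~\cite[Problem~14]{MPS11}). Iterated blow-ups of the non-collinear triples of a projective plane give a lower bound; the calculation can be found in~\cite[Section~2]{HHLZZ26}.

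\begin{theorem}[Goldwasser]\label{THM:Goldwasser}
If $t-1$ is a prime power, then
\[
    \pilink(t)\ge\frac{(t-1)^2}{t^2-t+2}=1-\frac1t-\frac2{t^2}+O(t^{-3}).
\]
\end{theorem}

Upper bounds come from a Tur\'an problem of Bollob\'as--Leader--Malvenuto~\cite{BLM11}. Take disjoint sets $S$ and $T$ of sizes $r-2$ and $t+1$. The \emph{daisy} $\cD_{r,t+1}$ is the $r$-graph with edges $S\cup e$, where $e\in\binom T2$. Its \emph{Tur\'an density} $\pi(\cD_{r,t+1})$ is the limit of the largest value of $|\cH|/\binom nr$ over $n$-vertex $r$-graphs with no copy of $\cD_{r,t+1}$. A copy of $\cD_{3,t+1}$ is just a $K_{t+1}$ in some link, so $\pilink(t)\le\pi(\cD_{3,t+1})$. Tur\'an's theorem gives $\pi(\cD_{r,t+1})\le1-1/t$, and the main theorem of~\cite{HHLZZ26} improves this by a term of the order suggested by Theorem~\ref{THM:Goldwasser}.

\begin{theorem}[Hou--Hou--Liu--Zeng--Zhang~\cite{HHLZZ26}]\label{THM:HHLZZ}
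For all $r\ge3$ and $t\ge2$, both $\pi(\cD_{r,t+1})$ and $\pilink(t)$ are at most $1-\frac1t-\frac1{12t^2}$.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{THM:HHLZZ}, in the following stronger form.

\begin{theorem}\label{THM:main}
For all $r\ge3$ and $t\ge2$,
\[
    \pi(\cD_{r,t+1})\le\frac{(t-1)^2}{t^2-t+1}
    =1-\frac1t-\frac1{t^2}\left(1-\frac1{t^2-t+1}\right)
    \le1-\frac1t-\frac2{3t^2}.
\]
\end{theorem}

Two earlier arguments should be compared with ours. The proof in~\cite{HHLZZ26} takes an extremal, hence nearly regular, $3$-graph and partitions every link using F\"uredi's stability theorem~\cite{Fur15}. It then estimates the part sizes and follows the errors through several rounds of averaging, until one link violates Tur\'an's theorem inside a part of another link. For $t=2$ it quotes a flag algebra bound.

The closest work is that of Luo~\cite{Luo26} on the positive codegree density of daisies. Luo combines a double count~\cite[Lemma~1]{Luo26} with an inequality for several $K_{q+1}$-free graphs on a common vertex set~\cite[Theorem~3]{Luo26}. Although the consequence is not stated there, these two results and Cauchy--Schwarz already give Theorem~\ref{THM:main} for $t\ge3$, and a slightly better bound when $r\ge4$. So we do not claim the bound itself as new. The difficulty of that route lies in the graph inequality. Its proof is an induction on the number of graphs, in which the vertices are reweighted by functions built from counts of $(q-1)$-cliques. These functions are estimated with Bollob\'as's clique density theorem~\cite{Bol76}, a weighted form of Zykov's theorem, and the H\"older and AM--GM inequalities.

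We use the same double count as Luo, for $r=3$; when $t=2$ it is de Caen's argument~\cite{Cae83}. The simplification is Lemma~\ref{LEM:two_graphs}, which gives the required graph inequality in a few lines, without weights or clique counts. Its proof runs the degree majorization algorithm of Erd\H{o}s~\cite{Erd70} on one graph and, as in~\cite{HHLZZ26}, applies Tur\'an's theorem to a second graph inside each part. F\"uredi~\cite{Fur15} observed that this algorithm produces two missing edges between the parts for every edge inside a part. In our count these two contributions cancel exactly, so no error terms arise and all $t\ge2$ are treated together.

Our second result finds the best asymptotic constant, a question left open in~\cite{HHLZZ26}. To our knowledge it is new. It is not needed for Theorems~\ref{THM:HHLZZ} and~\ref{THM:main}.

\begin{theorem}\label{THM:sharp}
There is an absolute constant $C$ such that, for all $r\ge3$ and $t\ge2$,
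\[
    \pi(\cD_{r,t+1})\le1-\frac1t-\frac2{t^2}+\frac{C}{t^{7/3}}.
\]
\end{theorem}

When $t-1$ is a prime power, Ellis--Ivan--Leader~\cite{EIL24} showed that $\pi(\cD_{r,t+1})\ge\prod_{i\ge1}\bigl(1-(t-1)^{-i}\bigr)$ for every $r$. Hence, by Theorems~\ref{THM:Goldwasser} and~\ref{THM:sharp}, both $\pilink(t)$ and $\pi(\cD_{r,t+1})$ equal $1-t^{-1}-(2+o(1))t^{-2}$ as $t\to\infty$ through these values, uniformly in $r\ge3$.

\paragraph{Organization of the paper.}
Section~\ref{SEC:Main} contains the entire proof of Theorem~\ref{THM:main}, and therefore of Theorem~\ref{THM:HHLZZ}. Section~\ref{SEC:Sharp} contains the additional argument for Theorem~\ref{THM:sharp}.

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:Main}

For a graph $G$ and a set $U$ of vertices, let
\[
    \nu(G,U):=|U|^2-2|G[U]|.
\]
This is the number of ordered pairs $(a,b)\in U^2$ with $ab\notin G$, including those with $a=b$. In this notation, Tur\'an's theorem reads as follows.

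\begin{theorem}[\cite{Tur41}]\label{THM:Turan}
If $q\ge1$ and $G[U]$ is $K_{q+1}$-free, then $\nu(G,U)\ge|U|^2/q$.
\end{theorem}

If two graphs $G$ and $G'$ on $X$ are $q$-partite, then their union is $q^2$-partite, so $\nu(G\cup G',X)\ge|X|^2/q^2$. This can fail for $K_{q+1}$-free graphs. The next lemma says that any shortfall is made up by extra non-edges of $G$.

\begin{lemma}\label{LEM:two_graphs}
Let $q\ge1$, and let $G$ and $G'$ be $K_{q+1}$-free graphs on the same vertex set $X$. Then
\[
    \nu(G,X)+\nu(G\cup G',X)\ge\left(\frac1q+\frac1{q^2}\right)|X|^2.
\]
\end{lemma}

\begin{proof}
Write $f(U):=\nu(G,U)+\nu(G\cup G',U)$. Given a nonempty set $U\subseteq X$, choose a vertex of maximum degree in $G[U]$. Let $B$ be its neighbourhood in $G[U]$, and put $A:=U\setminus B$ and $e:=|G[A]|$.

In $G[U]$, each vertex of $A$ has degree at most $|B|$, so it has at least as many non-neighbours in $B$ as neighbours in $A$. Hence each of $A\times B$ and $B\times A$ contains at least $2e$ non-edges of $G$, and
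\[
    f(U)\ge f(B)+f(A)+4e.
\]
On the other hand, Theorem~\ref{THM:Turan} applied to $G'[A]$ gives
\[
    f(A)\ge\bigl(|A|^2-2e\bigr)+\bigl(\nu(G',A)-2e\bigr)\ge\left(1+\frac1q\right)|A|^2-4e.
\]
Thus $f(U)\ge f(B)+(1+1/q)|A|^2$.

Start with $U=X$, and repeat this step with $B$ in place of $U$ until nothing remains. The chosen vertices form a clique in $G$, so the number $k$ of steps is at most $q$. The removed sets $A_1,\dots,A_k$ partition $X$, and by Cauchy--Schwarz,
\[
    f(X)\ge\left(1+\frac1q\right)\sum_{i=1}^k|A_i|^2\ge\left(1+\frac1q\right)\frac{|X|^2}q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Put $q:=t-1$ and $\gamma:=(1+q^{-1}+q^{-2})^{-1}=(t-1)^2/(t^2-t+1)$. It suffices to show that every $\cD_{3,t+1}$-free $3$-graph $\cH$ on an $n$-set $V$ satisfies
\begin{equation}\label{EQ:goal}
    6|\cH|\le\gamma n^3.
\end{equation}
Indeed, in an $n$-vertex $\cD_{r,t+1}$-free $r$-graph $\mathcal G$, the triples that extend a fixed $(r-3)$-set to an edge form a $\cD_{3,t+1}$-free $3$-graph. So~\eqref{EQ:goal} gives $\binom r3|\mathcal G|\le\binom n{r-3}\gamma n^3/6$, and hence $|\mathcal G|\le(\gamma+o(1))\binom nr$.

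For $x,y\in V$, let $N(xy):=\{z:xyz\in\cH\}$ and $d(xy):=|N(xy)|$, where a triple with a repeated vertex is never an edge. Sums over $x,y$ range over all of $V^2$, so $\sum_{x,y}d(xy)=6|\cH|$. The link $L(x)$ is $K_{t+1}$-free, and in it $y$ is adjacent to all of $N(xy)$. Therefore $L(x)$ induces a $K_{q+1}$-free graph on $N(xy)$, and by symmetry so does $L(y)$.

There are $6n|\cH|$ quadruples $(x,y,z,w)\in V^4$ with $xyz\in\cH$. We count three disjoint classes of them.
\begin{itemize}
    \item Those with $xyw\in\cH$. Given $(x,y)$, there are $d(xy)^2$ choices of $(z,w)$.
    \item Those with $xzw\in\cH$ and $xyw\notin\cH$. Given $(x,z)$, there are $\nu\bigl(L(x),N(xz)\bigr)$ choices of $(y,w)$.
    \item Those with $yzw\in\cH$ and $xyw,xzw\notin\cH$. Given $(y,z)$, there are $\nu\bigl(L(y)\cup L(z),N(yz)\bigr)$ choices of $(x,w)$.
\end{itemize}
Renaming the given pair as $(x,y)$ in each class and applying Lemma~\ref{LEM:two_graphs} with $X=N(xy)$, we get
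\begin{equation}\label{EQ:second_moment}
    6n|\cH|\ge\sum_{x,y}\Bigl(d(xy)^2+\nu\bigl(L(x),N(xy)\bigr)+\nu\bigl(L(x)\cup L(y),N(xy)\bigr)\Bigr)
    \ge\frac1\gamma\sum_{x,y}d(xy)^2.
\end{equation}
By Cauchy--Schwarz, $\sum_{x,y}d(xy)^2\ge(6|\cH|)^2/n^2$, and~\eqref{EQ:goal} follows.
\end{proof}

\section{Proof of Theorem~\ref{THM:sharp}}\label{SEC:Sharp}

Equality holds in~\eqref{EQ:second_moment} for the non-collinear triples of a projective plane of order $q$. We therefore look for a gain in the final use of Cauchy--Schwarz, by showing that the codegrees $d(xy)$ must vary. We use the Caro--Wei bound, stated for the complementary graph.

\begin{theorem}[Caro, Wei; see~\cite{AS16}]\label{THM:CaroWei}
Every $n$-vertex $K_{t+1}$-free graph $G$ satisfies $\sum_v\frac1{n-d_G(v)}\le t$.
\end{theorem}

Combined with a standard maximum clique argument, it gives a large induced $t$-partite subgraph.

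\begin{lemma}\label{LEM:cover}
Let $0<\eta\le1$, and let $G$ be a $K_{t+1}$-free graph on an $n$-set $V$ with $\nu(G,V)=(1+\delta)n^2/t$. Then $G$ has $t$ disjoint independent sets, possibly empty, that cover all but at most $(\eta+4\delta/\eta^2)n$ vertices.
\end{lemma}

\begin{proof}
Let $u(v):=t(n-d_G(v))/n$. The average of $u$ is $1+\delta$, and the average of $1/u$ is at most $1$ by Theorem~\ref{THM:CaroWei}. So the nonnegative function $u+1/u-2=(u-1)^2/u$ has average at most $\delta$. It is at least $\eta^2/2$ wherever $u>1+\eta$. Hence the set $T:=\{v:u(v)\le1+\eta\}$ satisfies $n-|T|\le2\delta n/\eta^2$.

Let $v_1,\dots,v_k$ be a largest clique in $G[T]$, so $k\le t$. Let $W_i$ consist of the vertices of $T$ that are adjacent to every $v_j$ with $j\ne i$. Since $G[T]$ is $K_{k+1}$-free, the sets $W_i$ are independent, and every vertex of $T$ is non-adjacent to some $v_j$ (possibly itself). In particular the $W_i$ are disjoint. A vertex of $T$ outside their union $W$ is non-adjacent to at least two of the $v_j$. Therefore
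\[
    2|T|-|W|\le\sum_{j=1}^k\bigl(n-d_G(v_j)\bigr)\le(1+\eta)n,
\]
which gives $n-|W|\le\eta n+2(n-|T|)\le(\eta+4\delta/\eta^2)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
All implied constants below are absolute, and by enlarging $C$ we may assume that $t$ is large. Put $\eta:=t^{-1/3}$. Let $\cH$ be a $\cD_{3,t+1}$-free $3$-graph on an $n$-set $V$, and write
\[
    p:=\frac{6|\cH|}{n^3}=1-\frac1t-\varepsilon.
\]
By the reduction in Section~\ref{SEC:Main}, it suffices to prove that $\varepsilon\ge(2-O(\eta))/t^2$. We have $p\le\gamma$ by~\eqref{EQ:goal}, so $\varepsilon>0$, and we may assume that $\varepsilon\le2/t^2$.

Choose $x,y\in V$ independently and uniformly, and let $D:=d(xy)/n$. Then $\E D=p$, and $\E[D^2]\le\gamma p$ by~\eqref{EQ:second_moment}. Thus $\operatorname{Var}D\le p(\gamma-p)\le\gamma-p=\varepsilon-t^{-2}+O(t^{-4})$, and
\begin{equation}\label{EQ:upper}
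    \E\bigl[(1-D)^2\bigr]=\left(\frac1t+\varepsilon\right)^2+\operatorname{Var}D\le\varepsilon+O(t^{-3}).
\end{equation}

Apply Lemma~\ref{LEM:cover} to each link $L(x)$, obtaining independent sets $W_1^x,\dots,W_t^x$ with union $W^x$. The average of $\delta$ over the links is $t\varepsilon\le2\eta^3$, so $\E|W^x|\ge(1-9\eta)n$. Consider the $t^2$ random variables $a_{ij}:=|W_i^x\cap W_j^y|/n$. Their sum $\sigma=|W^x\cap W^y|/n$ satisfies $1-18\eta\le\E\sigma\le1$. Let $\mu$ be their maximum.

\begin{claim}\label{CLAIM:large_cell}
We have $\E\mu\ge(1-O(\eta))/t$.
\end{claim}

\begin{proof}
Let $P(x,y)$ be the set $W_i^x$ containing $y$, or the empty set if there is none. Both $P(x,y)$ and $P(y,x)$ lie in $V\setminus N(xy)$, so
\[
    \mu n\ge|P(x,y)\cap P(y,x)|\ge|P(x,y)|+|P(y,x)|-(1-D)n.
\]
By symmetry and Cauchy--Schwarz,
\[
    \E|P(y,x)|=\E|P(x,y)|=\frac1n\,\E\sum_{i=1}^t|W_i^x|^2\ge\frac{(\E|W^x|)^2}{tn}\ge\frac{(1-18\eta)n}t.
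\]
Hence $\E\mu\ge2(1-18\eta)/t-1/t-\varepsilon=(1-O(\eta))/t$.
\end{proof}

Counting in two ways the quadruples $(x,y,z,w)\in V^4$ with $xzw,yzw\notin\cH$ gives
\[
    \sum_{z,w}\bigl(n-d(zw)\bigr)^2=\sum_{x,y}\nu\bigl(L(x)\cup L(y),V\bigr).
\]
The sets $W_i^x\cap W_j^y$ are disjoint and independent in $L(x)\cup L(y)$, so $\E[(1-D)^2]\ge\E\sum_{i,j}a_{ij}^2$. Moreover,
\[
    \sum_{i,j}a_{ij}^2=\frac{\sigma^2}{t^2}+\sum_{i,j}\left(a_{ij}-\frac\sigma{t^2}\right)^2
    \ge\frac{\sigma^2}{t^2}+\left(\mu-\frac\sigma{t^2}\right)^2.
\]
Taking expectations, and using convexity and Claim~\ref{CLAIM:large_cell}, we find that
\[
    \E\bigl[(1-D)^2\bigr]\ge\frac{(\E\sigma)^2}{t^2}+\left(\E\mu-\frac{\E\sigma}{t^2}\right)^2\ge\frac{2-O(\eta)}{t^2}.
\]
Together with~\eqref{EQ:upper}, this gives $\varepsilon\ge(2-O(\eta))/t^2$, as required.
\end{proof}

\section*{Declaration on the use of AI}
This note, including its proofs, was written by an AI system.

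\end{document}
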